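\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\rr}{{\bf r}}
\newcommand{\xx}{{\bf x}}
\newcommand{\oo}{{\bf o}}
\newcommand{\ee}{{\bf e}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\PF}{\Phi_{\rm FES}}

\title{Fractional exclusion statistics beyond mean field in non-homogeneous
Coulomb systems: the optimal number of species}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct ideal gases with fractional exclusion statistics (FES) which
reproduce the grand potential of a non-homogeneous system of localized,
Coulomb-interacting particles to any prescribed accuracy $\delta$ per site.
The construction works in any dimension $s$, at all temperatures and for
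arbitrary site energies. It does not require many particles within the range of
the interaction. The number of species per site is at most
$\exp[\delta^{-(s-1)+o(1)}]$, uniformly in the size of the system and in the
screening length, the unscreened potential included. We then show that this cost
is optimal. For $s\ge2$ and every finite screening length, there are sets of
sites for which any ideal FES gas that reaches the accuracy $\delta$ in all
external potentials has $\exp[\delta^{-(s-1)+o(1)}]$ species per site or more.
For screened interactions in one dimension a power of $1/\delta$ is enough.
\end{abstract}

\section{Introduction}

In the fractional exclusion statistics (FES) of Haldane \cite{Haldane}, adding a
particle of one species changes linearly the number of states available to every
species. The thermodynamics of ideal gases with this property was worked out in
Refs.~\cite{Wu,Isakov}. Such gases can stand in for interacting systems, with the
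interaction transferred from the energy to the counting of states
\cite{MurthyShankar,Anghel08}.

Nemnes and Anghel \cite{NA} extended this idea to non-homogeneous systems of
particles on localized states, with Coulomb glasses among the intended
applications. Their species are cells in the space of positions and quasiparticle
energies. The method works in any dimension, but it needs many particles within
the range of the potential. It is equivalent to self-consistent mean-field theory
\cite{ANG}, so for a given potential its error cannot be reduced by refining the
species. Exact FES descriptions are known for classical systems in one dimension:
Ising chains \cite{Liu}, lattice gases with interactions between consecutive
particles \cite{Bakhti14}, and hard rods in external potentials \cite{Bakhti15}.

Here we remove both the mean-field assumption and the restriction to one
dimension, and we determine what this costs. For the model of Ref.~\cite{NA}, with
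screened or unscreened Coulomb repulsion, we construct an ideal FES gas with a
rigorous error $\delta$ per site, for any $\delta>0$. If $\nu(\delta)$ is the
smallest number of species per site with which this can always be done, we find
\begin{equation}\label{law}
 \lim_{\delta\to0}\frac{\ln\ln\nu(\delta)}{\ln(1/\delta)}=s-1
\end{equation}
for screened interactions in $s\ge2$ dimensions. The upper bound in (\ref{law})
holds uniformly in the screening length and without screening. The lower bound
holds for all real FES parameters, so no other choice of species can improve the
exponent. We know of no earlier FES description of Coulomb systems with a
controlled error, and of no earlier lower bound of this kind for FES.

The same exponent occurs in the running time of geometric approximation schemes
based on shifted grids \cite{HM}, where it is optimal under a
complexity-theoretic hypothesis \cite{CKO}. Our lower bound needs no such
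hypothesis. It uses a recent theorem of Pelleriti and Pokutta \cite{PP} on the
size of linear programs, in the framework begun by Yannakakis \cite{Yan}. The
other tools that we borrow are credited where they enter.

The next subsection fixes the FES notation. Section~\ref{model} defines the
model, states the result and introduces the species. In Section~\ref{appl} we
treat screened interactions first, then interactions of arbitrary range, and
finally the disordered systems which give the lower bound.

\subsection{Basic definitions}

We use the Fermi formulation of FES. The Bose formulation differs from it by a
shift of the diagonal parameters. An ideal FES gas has species $i=1,\dots,M$, with
particle numbers $N_i$ and numbers of states
\begin{equation}\label{Gdef}
 G_i=G_i^0-\sum_j\alpha_{ij}N_j ,
\end{equation}
where $G_i^0$ and the FES parameters $\alpha_{ij}$ are arbitrary real numbers. Its
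macrostates form the polyhedron
$\cP=\{N\in\mathbb R^M:0\le N_i\le G_i\text{ for all }i\}$. With $k_{\rm B}=1$, the
Haldane--Wu entropy and the grand potential are
\begin{align}
 S(N)&=\sum_i\big[G_i\ln G_i-N_i\ln N_i-(G_i-N_i)\ln(G_i-N_i)\big],\\
 \PF&=\inf_{N\in\cP}\Big[E_0+\sum_i\tilde\epsilon_iN_i-TS(N)\Big].\label{PFdef}
\end{align}
The quasiparticle energies $\tilde\epsilon_i$ include the chemical potential and
do not depend on $N$. Each species contributes between $0$ and $G_i\ln2$ to $S$.
Stationarity of (\ref{PFdef}) gives the usual equations for the populations
$f_i=N_i/G_i$ \cite{Wu,NA},
\begin{equation}\label{FESeq}
 \frac{\tilde\epsilon_i}{T}=\ln\frac{1-f_i}{f_i}+\sum_j\alpha_{ji}\ln(1-f_j).
\end{equation}

\section{Model and formalism}\label{model}

Let $\Lambda$ be any set of $N_0$ sites $\rr_I\in\mathbb R^s$ with mutual
distances $r_{IJ}\ge1$. Each site has an occupation $n_I\in\{0,1\}$ and an
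arbitrary real energy $\epsilon_I$, measured from the chemical potential. The
energy of the system is
\begin{equation}
 E(n)=\epsilon\cdot n+U(n),\qquad U(n)=\sum_{I<J}V(r_{IJ})\,n_In_J,\qquad
 V(r)=\frac{e^{-r/\lambda}}{r^\gamma},
\end{equation}
with $\gamma\ge0$ and $0<\lambda\le\infty$. The case $\gamma=1$, $\lambda=\infty$
covers the Coulomb glass \cite{ES}, since a neutralizing background only changes
the $\epsilon_I$. The exact grand potential is
\begin{equation}\label{Gibbs}
 \Phi=-T\ln\sum_ne^{-E(n)/T}=\min_P\big[\langle E\rangle_P-TS(P)\big],
\end{equation}
where $P$ runs over probability distributions and $S(P)$ is the Shannon entropy.

We say that an ideal FES gas \emph{describes $\Lambda$ with accuracy $\delta$} if
\begin{itemize}
\item $G_i^0$ and $\alpha_{ij}$ depend neither on $T$ nor on $\epsilon$;
\item $E_0$ and $\tilde\epsilon_i$ are affine functions of $\epsilon$ and do not
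depend on $T$;
\item for all $T>0$ and all $\epsilon\in\mathbb R^{N_0}$,
\begin{equation}\label{acc}
 |\PF-\Phi|\le\delta\,(1+T)\,N_0 .
\end{equation}
\end{itemize}
Thus one counting rule must serve for all external potentials and all realizations
of the energy disorder. Some such condition is needed, since otherwise the answer
could simply be stored in $E_0$. We denote by $\nu(\delta)$ the smallest number
such that every $\Lambda$ is described with accuracy $\delta$ by a gas of at most
$\nu(\delta)N_0$ species.

\begin{theorem}\label{main}
For all sufficiently small $\delta$ the following bounds hold.
\begin{itemize}
\item[(a)] If $\lambda<\infty$, then
$\ln\nu(\delta)\le C_\lambda\,\delta^{-(s-1)}\ln(1/\delta)$.
\item[(b)] If $\gamma\ge1$ and $0<\lambda\le\infty$, then
$\ln\nu(\delta)\le C\,\delta^{-(s-1)}[\ln(1/\delta)]^{s+2}$.
\item[(c)] If $\lambda<\infty$ and $s\ge2$, then
$\ln\nu(\delta)\ge c_\lambda\,[\delta\ln(1/\delta)]^{-(s-1)}$.
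\end{itemize}
The positive constants $C_\lambda$ and $c_\lambda$ depend only on $s$, $\gamma$
and $\lambda$. In (b), the constant $C$ and the range of $\delta$ depend only on
$s$ and $\gamma$.
\end{theorem}

Parts (a) and (c) give Eq.~(\ref{law}). The three parts are proved in
Sections~\ref{screened}, \ref{long} and \ref{lower}. There $C$ and $c$ denote
positive constants which may change from line to line and have the dependence
stated in the corresponding part.

\subsection{Species with memory}

In Ref.~\cite{NA} the energy of a quasiparticle contains its interaction with the
particles of lower quasiparticle energy, and this interaction is then replaced by
its mean. We order the sites in space instead, and let the species label record
the field of the preceding particles.

Take a set $B$ of sites, numbered $t=1,\dots,|B|$. A \emph{memory scheme} consists
of finite sets $Q_t$, with $|Q_1|=1$, maps $\chi_t:Q_t\times\{0,1\}\to Q_{t+1}$,
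and real numbers $\phi_t(q)$, $q\in Q_t$. A configuration $n$ defines a trajectory
$q_{t+1}=\chi_t(q_t,n_t)$ and an energy
\begin{equation}
 \hat E(n)=\sum_t\big[\epsilon_t+\phi_t(q_t)\big]n_t .
\end{equation}
To each pair $(t,q)$ we associate a species of energy
$\tilde\epsilon_{tq}=\epsilon_t+\phi_t(q)$. The first species has $p>0$ states,
and the others have
\begin{equation}\label{flow}
 G_{t+1,q'}=\sum_{q:\,\chi_t(q,1)=q'}N_{tq}
 +\sum_{q:\,\chi_t(q,0)=q'}(G_{tq}-N_{tq}).
\end{equation}
Iterating (\ref{flow}) gives the form (\ref{Gdef}). Explicitly, let
$A_\sigma(t,q)$ be the set of later species visited if we start at $(t,q)$, put
$n_t=\sigma$ and leave all later sites empty. Then
\begin{equation}\label{alpha}
 \alpha_{j;tq}={\bf 1}[j\in A_0(t,q)]-{\bf 1}[j\in A_1(t,q)]\in\{0,\pm1\}.
\end{equation}
For example, two sites give three species, with $p$, $p-N_1$ and $N_1$ states and
energies $\epsilon_1$, $\epsilon_2$ and $\epsilon_2+V(r_{12})$. Species which
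create states for other species appear in Refs.~\cite{Liu,Bakhti14}.
Equation~(\ref{flow}) is also the flow condition by which dynamic programs are
written as linear programs \cite{MRC}.

\begin{lemma}\label{memory}
For every distribution $P$ on $\{0,1\}^B$ there is a macrostate $N$ such that
\begin{equation}\label{match}
 \sum_qN_{tq}=p\langle n_t\rangle_P,\qquad
 \sum_{t,q}\tilde\epsilon_{tq}N_{tq}=p\langle\hat E\rangle_P,\qquad
 S(N)\ge pS(P).
\end{equation}
Conversely, for every macrostate there is a $P$ for which (\ref{match}) holds with
$S(N)=pS(P)$.
\end{lemma}

\begin{proof}
Given $P$, put $N_{tq}=pP(q_t=q,\,n_t=1)$. By (\ref{flow}) and induction,
$G_{tq}=pP(q_t=q)$. Hence $N\in\cP$ and the two equalities hold. Since $q_t$ is a
function of $n_1,\dots,n_{t-1}$, the conditional entropies satisfy
\[
 S(N)=p\sum_tS(n_t\,|\,q_t)\ge p\sum_tS(n_t\,|\,n_1,\dots,n_{t-1})=pS(P).
\]
Given $N$, generate the occupations in order, taking $n_t=1$ with probability
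$N_{tq}/G_{tq}$ when $q_t=q$ (and arbitrarily if $G_{tq}=0$). By induction
$pP(q_t=q)=G_{tq}$, so the first construction returns $N$. The inequality is now
an equality, because $n_t$ depends on the past only through $q_t$.
\end{proof}

\subsection{Equilibrium thermodynamics}

For $p=1$ and $E_0=0$, Lemma~\ref{memory} and the variational principle give
\begin{equation}\label{exact}
 \PF=-T\ln\sum_ne^{-\hat E(n)/T}.
\end{equation}
This is exact, although no species has more than one state. In particular, a
scheme which remembers all preceding occupations gives an exact description of any
finite system, with $2^{N_0}-1$ species. The problem is to use fewer.

The FES equations of a memory scheme reduce to a transfer-matrix recursion. Put
$Z_{|B|+1}=1$ and
\[
 Z_t(q)=Z_{t+1}(\chi_t(q,0))+e^{-\tilde\epsilon_{tq}/T}Z_{t+1}(\chi_t(q,1)),
 \qquad 1-f_{tq}=\frac{Z_{t+1}(\chi_t(q,0))}{Z_t(q)}.
\]
The product of the factors $1-f_j$ over $A_\sigma(t,q)$ telescopes to
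$1/Z_{t+1}(\chi_t(q,\sigma))$. With (\ref{alpha}), this shows that these
populations solve (\ref{FESeq}).

\section{Applications}\label{appl}

\subsection{Screened Coulomb interactions}\label{screened}

We prove part (a), using the shifted grids of Ref.~\cite{HM}. Cut space into cubes
of side $\ell\ge1$ with a uniformly random shift. Two sites at distance $r$ are
separated with probability at most $\sqrt s\,r/\ell$, and
$\sum_{J\ne I}r_{IJ}V(r_{IJ})\le C$. For some shift, therefore, the sum of $V$ over
the separated pairs is at most $CN_0/\ell$. The sum over the pairs with $r>R$ is
at most $CN_0e^{-R/2\lambda}$. With $\ell=C/\delta$ and $R=C\ln(1/\delta)$,
omitting both kinds of pairs changes every energy, and hence $\Phi$, by at most
$\delta N_0$.

In each cube, order the sites by their first coordinate. Let $q_t$ list the
occupations of those preceding sites whose first coordinate is within $R$ of that
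of site $t$. There are at most $CR\ell^{s-1}$ such sites. The list $q_{t+1}$ is
determined by $q_t$ and $n_t$, and $q_t$ determines the retained interaction
$\phi_t(q_t)$ of site $t$ with the preceding particles. By (\ref{exact}), the
union of these gases has exactly the grand potential of the truncated system. It
has at most $2^{CR\ell^{s-1}}$ species per site, which proves (a). For $s=1$ this
number is a power of $1/\delta$.

\subsection{Coulomb interactions of arbitrary range}\label{long}

The constants above diverge as $\lambda\to\infty$. For the Coulomb potential the
omitted energy per site is not even bounded as the system grows. To prove (b) we
keep the interaction between different cells at the mean-field level, and choose
the cells so that the resulting problem is convex. Throughout, $\gamma\ge1$ and
$\ell$ is large.

\paragraph{Random cells.}
Choose a uniformly random orientation of the axes. Superpose $k=s+1$ cubic grids
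of side $\ell$, with this orientation and independent uniform shifts. The resulting
cells are rectangular boxes. Two points at distance $r$ lie in the same cell with
probability
\begin{equation}
 h(r)=\Big\langle\prod_{i=1}^s(1-r|\omega_i|/\ell)_+^k\Big\rangle_\omega ,
\end{equation}
where $\omega$ is uniform on the unit sphere. The next lemma is a version of the
Coulomb localization inequalities of Conlon, Lieb and Yau \cite{CLY} and of Graf
and Schenker \cite{GS}.

\begin{lemma}\label{psd}
There is a number $w$, $0\le w\le C/\ell$, such that the matrix with entries
$W_{IJ}=V(r_{IJ})[1-h(r_{IJ})]$ for $I\ne J$ and $W_{II}=w$ is positive
semidefinite.
\end{lemma}

\begin{proof}
Fix $\omega$, and put $a_i=|\omega_i|/\ell$ and $a=\max_ia_i$. Since
$1-a_ir=(1-a_i/a)+(a_i/a)(1-ar)$, the product in $h$ is a convex combination of
the functions $(1-ar)_+^j$ with $k\le j\le ks$. Moreover,
\[
 \frac{1-(1-ar)_+^j}{r}=ja\int_0^1(1-a\theta r)_+^{j-1}\,d\theta .
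\]
By Askey's theorem, $(1-|\rr|)_+^m$ is a positive definite function on
$\mathbb R^s$ for integer $m\ge\lfloor s/2\rfloor+1$
\cite[Theorem 6.20]{Wendland}. Here $j-1\ge s$. Hence $g(r)=[1-h(r)]/r$ is
positive definite, and $g(0)\le ks/\ell$.

The function $e^{-\theta r}$ is positive definite for every $\theta\ge0$. For
$\gamma>1$ write
\[
 r^{1-\gamma}=\frac1{\Gamma(\gamma-1)}\int_0^\infty
 \theta^{\gamma-2}e^{-\theta r}\,d\theta .
\]
The part $\theta\le1$ is positive definite and finite at $r=0$. The part
$\theta>1$ is at most $Ce^{-r/2}$ for $r\ge1$, so its sum over $J\ne I$ is at most
$C$. By diagonal dominance, the matrix with off-diagonal entries
$r_{IJ}^{1-\gamma}$ and a suitable constant diagonal $C$ is positive semidefinite.
For $\gamma=1$ this holds with $C=1$. The entrywise product of this matrix with
$e^{-r_{IJ}/\lambda}$ and $g(r_{IJ})$ is $W$, and the Schur product theorem
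completes the proof.
\end{proof}

For a nonempty $B\subset\Lambda$, let $p_B$ be the probability that $B$ is the set
of sites of some cell. We keep only the sets with $p_B>0$. They satisfy
\begin{equation}\label{pB}
 \sum_{B\ni I}p_B=1,\qquad\sum_{B\ni I,J}p_B=h(r_{IJ}).
\end{equation}
Each site belongs to at most $\ell^{C}$ of them. Indeed, a cell containing $I$ is
an intersection of $2s$ half-spaces. It lies within distance $\sqrt s\,\ell$ of
$I$, where there are at most $C\ell^s$ sites. Half-spaces cut at most
$(x+1)^{s+1}$ different subsets out of $x$ points \cite{Sauer}.

\paragraph{A convex variational principle.}
Let $E_B$ be the energy of the sites of $B$ taken alone, and define
\begin{equation}\label{Phil}
 \Phi_\ell=\min\Big\{\sum_Bp_B\big[\langle E_B\rangle_{P_B}-TS(P_B)\big]
 +\tfrac12\,\rho\cdot W\rho\Big\}.
\end{equation}
The minimum is over distributions $P_B$ on $\{0,1\}^B$ and vectors
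$\rho\in[0,1]^{N_0}$ such that
\begin{equation}\label{cons}
 \langle n_I\rangle_{P_B}\le\rho_I\qquad\text{whenever }I\in B .
\end{equation}

\begin{lemma}\label{var}
For all $T$ and $\epsilon$ we have $\Phi\le\Phi_\ell\le\Phi+wN_0/2$.
\end{lemma}

\begin{proof}
Take a minimizer of (\ref{Phil}). For each realization of the cells, use the
product of the corresponding $P_B$ as a trial state in (\ref{Gibbs}). By
(\ref{cons}) and $V\ge0$, a pair of sites in different cells contributes at most
$V(r_{IJ})\rho_I\rho_J$. Averaging over the realizations gives
$\Phi\le\Phi_\ell$.

Conversely, let $P$ be the Gibbs state, $P_B$ its marginals, and
$\rho_I=\langle n_I\rangle_P$. By (\ref{pB}),
\[
 \sum_Bp_BE_B(n)=E(n)-\tfrac12\,n\cdot Wn+\tfrac w2\sum_In_I .
\]
Lemma~\ref{psd} gives $\langle n\cdot Wn\rangle_P\ge\rho\cdot W\rho$.
Subadditivity of the entropy, averaged over the realizations, gives
$\sum_Bp_BS(P_B)\ge S(P)$. Substitution in (\ref{Phil}) yields the upper bound.
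\end{proof}

\paragraph{Short memory inside a cell.}
Remembering all occupations in a cell would cost $\exp(C\ell^s)$ species. It is
enough to remember the field that they produce. As in the multipole method
\cite{GR}, this field is smooth away from its sources and can be compressed.

\begin{lemma}\label{compress}
Each $B$ has a memory scheme with $|\hat E(n)-E_B(n)|\le|B|/\ell$ for all $n$, and
$\ln|Q_t|\le C\ell^{s-1}(\ln\ell)^{s+2}$ for all $t$.
\end{lemma}

\begin{proof}
We have $|B|\le C\ell^s$. Order the sites by their first coordinate, fix $t$, and
put $\eta=1/(|B|\ell)$. A history $x\in\{0,1\}^{t-1}$ produces the field
$F_x(\rr)=\sum_{j<t}V(|\rr-\rr_j|)x_j$. We regard $F_x$ as a vector indexed by the
remaining sites $t,\dots,|B|$, with the maximum norm. Then $\|F_x\|\le|B|$.

We first find a linear space $X$ of small dimension which is within $\eta/4$ of
every $F_x$. Call the \emph{depth} of a remaining site the excess of its first
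coordinate over that of site $t$. At most $C\ell^{s-1}$ sites have depth less
than $1$, and on these the elements of $X$ are left free. For each
$\varrho=1,2,4,\ldots\le\sqrt s\,\ell$, cover the sites with depth in
$[\varrho,2\varrho)$ by at most $C(\ell/\varrho)^{s-1}$ balls of radius
$\varrho/8$ centred at such sites. Assign each site to one of its balls.

Let $\rr_*$ be a centre, let ${\bf y}=\rr_*-\rr_j$ with $j<t$, and let
$|{\bf v}|\le\varrho/8$. Then $|{\bf y}|\ge\varrho\ge1$, and for complex
$|z|\le2$,
\[
 \big|({\bf y}+z{\bf v})\cdot({\bf y}+z{\bf v})-|{\bf y}|^2\big|
 \le\tfrac9{16}|{\bf y}|^2 .
\]
The square root of $({\bf y}+z{\bf v})\cdot({\bf y}+z{\bf v})$ thus has positive
real part and modulus at least $1/2$. Hence $F_x(\rr_*+z{\bf v})$ is analytic for
$|z|\le2$ and bounded by $2^\gamma|B|$, for every $\lambda$. By Cauchy's estimate,
the Taylor polynomial of $F_x$ of degree $j_0$ about $\rr_*$ has error at most
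$2^{\gamma-j_0}|B|$ in the ball. This is below $\eta/4$ for a suitable
$j_0\le C\ln\ell$. We let the elements of $X$ be polynomials of degree at most
$j_0$ on the sites of each ball. Summing over $\varrho$ gives
$\dim X\le C\ell^{s-1}(\ln\ell)^{s+1}$.

By the usual volume argument, the ball of radius $|B|+1$ in $X$ is covered by
$[1+8(|B|+1)/\eta]^{\dim X}$ balls of radius $\eta/4$. The histories therefore
fall into at most this many classes, within each of which the fields differ by at
most $\eta$. Let $Q_t$ contain one representative of each class. Define
$\chi_t(q,\sigma)$ as the representative of the history $q$ followed by $\sigma$,
and put $\phi_t(q)=F_q(\rr_t)$.

Appending $n_t$ adds the same vector to the true field and to the remembered one.
Passing to a representative then adds an error of at most $\eta$. So the two
fields differ by at most $(t-1)\eta$ at step $t$, and
$|\hat E-E_B|\le|B|^2\eta=|B|/\ell$.
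\end{proof}

\paragraph{The FES gas.}
For each $B$ we take the gas of Lemma~\ref{compress}, with $p=p_B$. By
Lemma~\ref{memory}, these gases reproduce the sum over $B$ in (\ref{Phil}), with
an error of at most $\sum_Bp_B|B|/\ell=N_0/\ell$. The constraints (\ref{cons})
become linear inequalities in the particle numbers and $\rho$. It remains to
represent these inequalities and the term $\frac12\rho\cdot W\rho$.

We use the theorem of Ben-Tal and Nemirovski \cite{BTN}. For
$0<\varepsilon\le1/2$ there is a system of $O(j\ln(1/\varepsilon))$ linear
inequalities, in $(y,\xi)\in\mathbb R^j\times\mathbb R$ and
$O(j\ln(1/\varepsilon))$ further variables, with two properties. Every point with
$|y|\le\xi$ extends to a solution, and every solution has
$|y|\le(1+\varepsilon)\xi$. If $(y,\xi)$ is confined to a cube, the further
variables may be confined to a bounded box: lift the vertices of the projected
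polytope and take convex combinations.

For large $\ell$ we have $w\le1$, so ${\rm Tr}\,W\le N_0$. Let $\Pi_0$ be the
spectral projection of $W$ on $[0,1]$, and $\Pi_j$ the one on $(2^{j-1},2^j]$ for
$j\ge1$. The rank of $\Pi_j$ is $k_j\le2^{1-j}N_0$, and we omit the indices with
$k_j=0$. The vectors $y_j=(2^jN_0)^{-1/2}W^{1/2}\Pi_j\rho\in\mathbb R^{k_j}$
satisfy
\[
 |y_j|\le1,\qquad \tfrac12\,\rho\cdot W\rho=\tfrac12N_0\sum_j2^j|y_j|^2 .
\]
Introduce variables $\zeta_j\in[0,1]$. Apply the theorem to the condition
$|(2y_j,\zeta_j-1)|\le\zeta_j+1$, which is equivalent to $|y_j|^2\le\zeta_j$, with
$\varepsilon_j=4^{-j}/(3\ell)$. The value $\zeta_j=|y_j|^2$ is feasible, and every
solution has $\zeta_j\ge|y_j|^2-3\varepsilon_j$. For fixed $\rho$, the minimum of
the linear cost $\frac12N_0\sum_j2^j\zeta_j$ is therefore within $N_0/\ell$ of
$\frac12\rho\cdot W\rho$. The number of variables and inequalities used is at most
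$C\sum_jk_j(j+\ln\ell)\le CN_0\ln\ell$.

Finally, we turn variables and inequalities into species. Fix a small $\kappa>0$.
\begin{itemize}
\item A variable $x\in[x_-,x_+]$ becomes a species with $\kappa(x_+-x_-)$ states
and $\kappa(x-x_-)$ particles. Its linear cost defines the energy of this species
and a contribution to $E_0$.
\item An affine inequality $\mathcal L\ge0$ becomes a species of zero energy with
$\kappa\mathcal L$ states. This has the form (\ref{Gdef}), and the species admits
a particle number exactly when $\mathcal L\ge0$.
\end{itemize}
All variables are bounded. So for small enough $\kappa$ the added species have
total entropy at most $N_0/\ell$ in every macrostate. None of their parameters
depends on $T$ or $\epsilon$.

Together with Lemma~\ref{var}, these estimates give
\[
 |\PF-\Phi|\le\big(2+T\big)N_0/\ell+wN_0/2\le C(1+T)N_0/\ell .
\]
The number of species per site is at most
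$\ell^C(1+\max_{B,t}|Q_t|)+C\ln\ell$. Taking $\ell=C/\delta$ proves (b).

If the cells were single sites, (\ref{Phil}) would be the Hartree functional, up
to the diagonal term. The mean-field level of Refs.~\cite{NA,ANG} is in this sense
the first member of the sequence $\Phi_\ell$.

\subsection{Disordered systems which require many species}\label{lower}

We now prove (c), so $s\ge2$ and $\lambda<\infty$. At zero temperature an ideal
FES gas is a linear program with $2M$ inequalities. We arrange the sites into
wires in such a way that this program must approximate a problem for which all
linear programs are large.

\paragraph{The zero temperature limit.}
Suppose that a gas with $M$ species describes $\Lambda$ with accuracy $\delta$. Its
energy can be written as $\cU(N)+\epsilon\cdot\cR(N)$, where $\cU$ and $\cR$ are
affine in $N$ and independent of $\epsilon$.

\begin{lemma}\label{zeroT}
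(i) For all $N\in\cP$ and all $\epsilon$,
$\cU(N)+\epsilon\cdot\cR(N)\ge\min_nE(n)-\delta N_0$.
(ii) For every configuration $n$ there is an $N\in\cP$ with $\cR(N)=n$ and
$\cU(N)\le U(n)+\delta N_0$.
\end{lemma}

\begin{proof}
Let $\varphi(\epsilon)=\inf_{\cP}[\cU+\epsilon\cdot\cR]$. Since $S\ge0$, we have
$\varphi\ge\PF(T)$, so $\varphi$ is finite. For $T<1$, definition (\ref{PFdef})
gives $\PF(T)\ge(1-T)\varphi+T\PF(1)$. Hence $\PF(T)\to\varphi$ as $T\to0$, and
(\ref{acc}) gives $|\varphi(\epsilon)-\min_nE(n)|\le\delta N_0$. This proves (i).
By linear programming duality,
\[
 \min\{\cU(N):N\in\cP,\ \cR(N)=n\}
 =\sup_\epsilon[\varphi(\epsilon)-\epsilon\cdot n]\le U(n)+\delta N_0 .
\]
The left side would be $+\infty$ if there were no such $N$, so (ii) follows.
\end{proof}

\paragraph{A hard problem.}
We use the following result, which is Main Theorem 2 of Ref.~\cite{PP} with its
two parameters set to $1/4$ and $1/8$.

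\begin{theorem}[Pelleriti and Pokutta]\label{PPthm}
There are constants $L_0$ and $c_0>0$ such that for every large multiple $m$ of
$L_0$ there is a system of $m$ linear equations modulo $2$, with three variables in
each equation and each variable in $L_0$ equations, and a family $\mathcal B$ of
right-hand sides with the following properties. Let ${\rm viol}_b(y)$ be the number
of equations which the assignment $y$ violates when the right-hand side is $b$.
\begin{itemize}
\item ${\rm viol}_b(y)>m/4$ for all $y$ and all $b\in\mathcal B$.
\item Suppose that a polyhedron $\mathcal Q$, points $X_y\in\mathcal Q$ and affine
functions $\mathcal L_b$ satisfy $\mathcal L_b(X_y)={\rm viol}_b(y)$, and
$\mathcal L_b\ge m/8$ on $\mathcal Q$, for all $y$ and all $b\in\mathcal B$. Then
any description of $\mathcal Q$ has at least $e^{c_0m}$ inequalities.
\end{itemize}
\end{theorem}

Form the usual conflict graph $K$ \cite{FGLSS}. Each of its $8m$ vertices $v$ is an
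equation together with values of its three variables. Two vertices are adjacent if
they disagree on a variable. The degrees of $K$ are bounded by a constant. Give
$v$ the weight $a_v^b=1$ if its values satisfy its equation, and $a^b_v=0$
otherwise. An assignment $y$ selects an independent set of weight
$m-{\rm viol}_b(y)$, and every independent set is contained in one of these. For
$b\in\mathcal B$, all independent sets therefore have weight at most $3m/4$.

\paragraph{Wires.}
Let $\ell$ be a large even integer, and let $m$ be the largest multiple of $L_0$
with $8m\le\ell^{s-1}$.

\begin{lemma}\label{wires}
There are directed self-avoiding paths $\Gamma_v$ in $\mathbb Z^s$, one for each
vertex of $K$, each of length at most $C\ell$, with the following properties. Every
point lies on at most two paths. At a common point, both paths pass straight
through in perpendicular directions. The paths $\Gamma_v$ and $\Gamma_{v'}$ meet
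whenever $v$ and $v'$ are adjacent.
\end{lemma}

\begin{proof}
Place the vertices as tokens on the grid $\{1,\dots,\ell\}^{s-1}$, and fill the
other points with dummy tokens. In one \emph{round}, disjoint pairs of neighbouring
tokens are exchanged. Every permutation of this grid can be carried out in at most
$(2s-3)\ell$ rounds \cite{ACG}. Split the edges of $K$ into a bounded number of
matchings. For each matching in turn, move the matched tokens next to each other
and then exchange them. This is possible because the grid has a perfect matching,
and it takes $C\ell$ rounds in all.

Now draw the world lines, with the last coordinate as time. Double the grid
spacing and allow four time steps for each round. A resting token moves straight
up. Two exchanged tokens follow, in their common vertical plane, the polygonal
lines
\[
 (0,0),(0,1),(1,1),(1,3),(2,3),(2,4)\qquad\text{and}\qquad(2,0),(2,2),(0,2),(0,4).
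\]
These meet only at $(1,2)$, where they cross at a right angle. Different exchanges
in a round use disjoint points. Discard the lines of the dummy tokens.
\end{proof}

Dilate the paths by the factor $D=\lceil4\ln\ell\rceil$. We call the points of
$\mathbb Z^s$ on the dilated paths \emph{tiles}. The images of the original points
are \emph{nodes}, and the images of the original steps are \emph{links}. Two tiles
at distance $1$ are consecutive on a path, and at most one of them is a node.

For a tile $\xx$ on $\Gamma_v$, let $\ee_{\xx,v}$ be the unit vector along the
path. At a corner, let it be the sum of the incoming and outgoing unit vectors. For
every choice of bits $z_v\in\{0,1\}$, one for each path through $\xx$, put a site
at
\begin{equation}\label{sites}
 d\Big(\xx+\tfrac18\sum_{v:\,\xx\in\Gamma_v}z_v\,\ee_{\xx,v}\Big).
\end{equation}
There is one exception: at a crossing of the paths of adjacent vertices $v,v'$, we
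omit the site with $z_v=z_{v'}=1$. The constant $d\ge\max(8,\lambda)$ is a
multiple of $8$, to be fixed below. These sites form $\Lambda$. They are at least
$1$ apart, and
\begin{equation}\label{N0}
 N_0\le Cm\ell D .
\end{equation}
Encoding bits by small displacements is a device from geometric packing problems
\cite{MS}, and a similar four-site crossing is used in Rydberg arrays
\cite{Nguyen}. Here we must also cancel the tails of $V$, which would otherwise
contribute an energy of order one per tile.

Two sites \emph{conflict} if they belong to the same tile, or if they belong to
consecutive tiles of a path and carry the bits $1$ and $0$ of that path, in this
order. For consecutive tiles with bits $z,z'$, the separation of the sites is
$d[1+(z'-z)/8]$ along the path and at most $d/8$ across it. For any two tiles, each
nonzero coordinate of $\xx-\xx'$ keeps at least $3/4$ of its size under the
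displacements in (\ref{sites}). Consequently, conflicting sites are at distance at
most $d\sqrt{50}/8<0.9d$. All other pairs are at distance at least
$d\max(1,\frac34|\xx-\xx'|)$. Put $u=V(0.9d)/12$. Using $d\ge\lambda$, we obtain
\begin{equation}\label{Vbounds}
 V\ge12u\ \text{ for conflicting sites},\qquad
 V\le V(d)\,e^{1-\frac34|\xx-\xx'|}\ \text{ for the others}.
\end{equation}

\paragraph{Cancelling the tails.}
Call two distinct tiles $\xx,\xx'$ \emph{near} if $|\xx-\xx'|<D$, and split
$U=U_{\rm near}+U_{\rm far}$, where $U_{\rm far}$ contains the pairs of tiles at
distance $D$ or more. Disjoint links are at least $D$ apart. So two near tiles
either lie on one link, or lie in the interiors of two links with a common node.

We assign an \emph{anchor} tile $\oo$ to each near pair. In the first case $\oo$ is
the node among $\xx,\xx'$, if there is one, and either of the two otherwise. In
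the second case $\oo$ is the common node. Both tiles are joined to $\oo$ by
straight segments along links, of length at most $|\xx-\xx'|$. We call these the
\emph{segments of the pair}.

A tile of the pair other than $\oo$ lies on just one path, and this path passes
through $\oo$. A site $I$ of $\oo$ therefore predicts one site in $\xx$ and one in
$\xx'$, namely those carrying the same bits as $I$. The predicted sites do not
conflict. Let $\theta_I$ be the sum of their interaction energies over all near
pairs anchored at $\oo$.

If the segments of a pair contain a given tile, then $\xx$ and $\xx'$ both lie
within $2|\xx-\xx'|$ of that tile. The sum of the upper bound in (\ref{Vbounds})
over all such pairs is thus at most $C'V(d)$, where $C'$ depends only on $s$. Since
$V(d)/u\le12e^{-d/(10\lambda)}$, we can fix $d$, independently of $\ell$, so that
\begin{equation}\label{tail}
 \text{this sum is at most }u/2\text{ for every tile.}
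\end{equation}
In particular $0\le\theta_I\le u/2$.

For $b\in\mathcal B$, define the site energies
\begin{equation}
 \epsilon_I^b=-8u-\theta_I+
 \begin{cases}
 -u(1+a_v^b)z_v&\text{if $I$ is in the first tile of }\Gamma_v,\\
 +uz_v&\text{if $I$ is in the last tile of }\Gamma_v,\\
 0&\text{otherwise,}
 \end{cases}
\end{equation}
where $z_v$ is the bit carried by $I$. Let $E_*$ be $-8u$ times the number of
tiles.

An assignment $y$ defines a configuration $n^y$ with one particle in each tile. The
bit on $\Gamma_v$ is $1$ if $y$ selects $v$, and $0$ otherwise. No omitted site is
needed, because the selected set is independent. In $n^y$ the terms $\theta_I$
cancel $U_{\rm near}$ exactly. Hence
\begin{equation}\label{code}
 \epsilon^b\cdot n^y+U_{\rm near}(n^y)=E_*-u\,[m-{\rm viol}_b(y)].
\end{equation}
By (\ref{N0}), (\ref{Vbounds}) and the choice of $D$, for large $\ell$,
\begin{equation}\label{far}
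 0\le U_{\rm far}(n^y)\le CuN_0e^{-D/2}\le um/16 .
\end{equation}

\begin{lemma}\label{ground}
For the site energies $\epsilon^b$, $b\in\mathcal B$, we have
$\min_nE(n)\ge E_*-\frac34um$.
\end{lemma}

\begin{proof}
Let $n$ be a ground state. All site energies exceed $-12u$, and $V\ge0$. If two
conflicting sites were occupied, emptying one of them would lower the energy. So
each tile holds at most one particle, and along a path a bit $1$ is never followed
directly by a bit $0$.

A \emph{defect} of $\Gamma_v$ is an empty tile, or a tile with bit $0$ followed
directly by one with bit $1$. Let $\Gamma_v$ have $k_v$ empty tiles and $\Delta_v$
defects. Between empty tiles the bit changes at most once, so
$\Delta_v\le2k_v+1$.

If the segments of a near pair contain no defect, its interaction is cancelled by
its share of $\theta\cdot n$. Otherwise the interaction is still nonnegative, and
the share is at most the upper bound in (\ref{Vbounds}). Thus (\ref{tail}) gives
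$U(n)-\theta\cdot n\ge-\frac u2\sum_v\Delta_v$. An empty tile costs $8u$ relative
to $E_*$ and lies on at most two paths. Therefore
\[
 E(n)-E_*\ge u\sum_v\Big[4k_v+z_v^{\rm last}-(1+a_v^b)z_v^{\rm first}
 -\tfrac12\Delta_v\Big],
\]
where the bit of an empty tile is counted as $0$. There are three cases for the
bracket.
\begin{itemize}
\item If $k_v\ge1$, it is at least $3k_v-5/2>0$.
\item If $k_v=0$ and $\Delta_v=1$, then $z_v^{\rm first}=0$ and
$z_v^{\rm last}=1$, and it equals $1/2$.
\item If $\Delta_v=0$, the bit $z_v$ is constant and it equals $-a_v^bz_v$.
\end{itemize}
Because of the omitted sites, the vertices with $\Delta_v=0$ and $z_v=1$ form an
independent set of $K$. Its weight is at most $3m/4$.
\end{proof}

\paragraph{Counting the species.}
Choose $\ell$ to be the largest even integer with $\ell\ln\ell\le c/\delta$. By
(\ref{N0}), for a small enough constant $c$,
\begin{equation}\label{small}
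 2\delta N_0\le um/16 .
\end{equation}
Consider any gas with $M$ species which describes $\Lambda$ with accuracy $\delta$.
Put $\tau=\delta N_0+um/16$, and define
\[
 \mathcal Q=\{(N,\xi):N\in\cP,\ \xi\ge\cU(N)\},\qquad
 \mathcal L_b(N,\xi)=m+\frac{\xi+\epsilon^b\cdot\cR(N)-E_*-\tau}{u}.
\]
The polyhedron $\mathcal Q$ is given by $2M+1$ inequalities. Let $N^y$ be the
macrostate which Lemma~\ref{zeroT}(ii) associates to $n^y$. By (\ref{far}), the
point $X_y=(N^y,\,U_{\rm near}(n^y)+\tau)$ lies in $\mathcal Q$. By (\ref{code}),
$\mathcal L_b(X_y)={\rm viol}_b(y)$. Lemma~\ref{zeroT}(i), Lemma~\ref{ground} and
(\ref{small}) show that, everywhere on $\mathcal Q$,
\[
 \mathcal L_b\ge m-\frac{3m}4-\frac{2\delta N_0}{u}-\frac m{16}\ge\frac m8 .
\]
Theorem~\ref{PPthm} now gives $2M+1\ge e^{c_0m}$. Since $m\ge c\ell^{s-1}$,
$N_0\le\ell^C$ and $\ell\ge c/[\delta\ln(1/\delta)]$, we conclude that
\[
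 \ln(M/N_0)\ge c\,[\delta\ln(1/\delta)]^{-(s-1)} .
\]
This proves (c) and completes the proof of Theorem~\ref{main}.

The exponent does not rely on irregular positions. The sites (\ref{sites}) lie in a
box of $\mathbb Z^s$ of side $C\ell D$. Take the whole box as $\Lambda$ and give
the added sites a positive energy, so that they are empty in every ground state.
Then $N_0\le C(\ell D)^s$, and both (\ref{far}) and Lemma~\ref{ground} remain
valid. Condition (\ref{small}) holds if $\ell(\ln\ell)^s\le c/\delta$. So already
for boxes of the cubic lattice, with disorder only in the energies,
$\ln(M/N_0)\ge\delta^{-(s-1)+o(1)}$ in the worst case.

\section{Conclusions}

Non-homogeneous systems of localized particles with Coulomb repulsion can be
described as ideal FES gases to any accuracy, in any dimension, without assuming
many particles within the range of the interaction. A single counting rule covers
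all temperatures and all site energies. The number of species per site is bounded
independently of the system size and of the screening length.

For screened interactions we determined $\ln\nu(\delta)$ in $s\ge2$ dimensions up
to logarithmic factors. It grows as $1/\delta$ in two dimensions and as
$1/\delta^2$ in three, whereas in one dimension it is $O(\ln(1/\delta))$. Where
mean-field theory is adequate, the scheme of Nemnes and Anghel \cite{NA} is far
more economical than ours. Theorem~\ref{main}(c) shows that no FES scheme valid for
all external potentials can keep that economy at high accuracy.

The lower bound concerns the worst case over the sites and uses only the limit
$T\to0$. It does not exclude smaller descriptions at high temperature or for
typical disorder. We have proved it for every finite screening length, and it
remains open whether the unscreened potential obeys the same lower bound.

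\end{document}
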